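\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tcr}{\mathsf{TCR}}
\newcommand{\nmax}{n_{\max}}
\newcommand{\Eg}{\mathcal{E}_t}
\newcommand{\Ec}{\mathcal{E}_{\mathrm{conv}}}

\title{Sharp Error Bounds for Fast Quadrature by Expansion,\\
With and Without Target Confinement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Quadrature by Expansion (QBX) evaluates layer potentials through local
expansions of order $q$, which a Fast Multipole Method (FMM) of order $p$ can
form rapidly. The known bounds on the resulting acceleration error require each
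expansion disk to be confined to a neighborhood of its FMM box. For the Laplace
equation in two dimensions, we remove this restriction. We determine the
worst-case error up to absolute constants, jointly in $p$ and $q$, except in a
range where we prove that it grows exponentially. For the GIGAQBX algorithm of
Wala and Kl\"ockner, the result covers every target confinement factor
$t_f\in[0,\infty]$. At fixed $q$ the convergence factor is $\sqrt2/5$ for all
$t_f>0$, and convergence is uniform in $q$ exactly when $t_f\le5-\sqrt2$. For the
QBX FMM of Rachh, Kl\"ockner and O'Neil, which uses no confinement, the error is
of order $p^{-3/2}\binom{p+1}{q}(2\sqrt5)^q2^{-p}$, with a convergence threshold
at $p/q\approx6.08$. We also give a variant of GIGAQBX that keeps the improved
accuracy and whose cost bound needs no assumption on the number of sources near
an expansion disk.
\end{abstract}

\section{Introduction}\label{sec:intro}

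Solving a boundary value problem by an integral equation method requires the
repeated evaluation of layer potentials, such as the Laplace single layer
potential
\[
  \mathcal S\mu(x)=-\frac1{2\pi}\int_\Gamma\mu(y)\log|y-x|\,ds(y),
\]
at many targets on and near a curve $\Gamma$. Quadrature by Expansion
(`QBX',~\cite{qbx}) deals with the singularity of the kernel by forming Taylor
expansions of order $q$ in disks next to $\Gamma$. A Fast Multipole Method
(`FMM',~\cite{gr,cgr}) of order $p$ supplies the coefficients of all these
expansions at once. The total error has three parts, due to truncation,
quadrature and acceleration. The first two are treated in~\cite{egk,akt}. This
paper concerns the third.

The first published coupling of the two methods, due to Rachh, Kl\"ockner and
O'Neil~\cite{rko}, treats an expansion center like any other FMM target. We call
it the \emph{conventional QBX FMM}. It loses accuracy relative to a point FMM,
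and the loss is made up by raising $p$ by an amount found by experiment.

Wala and Kl\"ockner~\cite{wk2d} traced the loss to disks that reach far outside
their boxes. Their algorithm, GIGAQBX, lets a disk protrude by at most $t_f$
times the radius of its box. Their main result~\cite[Theorem~7]{wk2d} states that
for $0\le t_f<6-2\sqrt2$ the acceleration error is at most
\begin{equation}\label{eq:old}
  \frac{CA\,(q+1)}{1-\theta}\,\max\Bigl(\frac{\sqrt2}3,\theta\Bigr)^{p+1},
  \qquad \theta=\frac{\sqrt2+t_f}{6-\sqrt2},
\end{equation}
where $A$ is the total absolute source strength and $C$ is an absolute constant.
Confinement has a price: their cost bound~\cite[Theorem~16]{wk2d} contains a term
that counts the sources near each disk, and this term can be quadratic in the
number of particles. They note that~\eqref{eq:old} is not sharp, and they list an
analysis of the conventional QBX FMM as future work.

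GIGAQBX has since been extended to three dimensions~\cite{wk3d}. Bounds
independent of $q$ were proved there in~\cite{wkapprox}, again for confined
expansions. That paper also records that the order increase of~\cite{rko} is not
supported by error bounds, and we know of no later bounds for it. For the point
FMM in two dimensions, the convergence factor $1/2$ is due to Petersen et
al.~\cite{petersen}.

We prove three results. Write $n=p+1$.
\begin{itemize}
\item Theorem~\ref{thm:giga} replaces~\eqref{eq:old} by matching upper and lower
  bounds and extends it to all $t_f\in[0,\infty]$. For instance, for all $p,q$
  and for $2\sqrt2/3\le t_f\le15/4$, as well as for the customary value
  $t_f=0.9$, the worst-case error of GIGAQBX lies between two absolute constant
  multiples of
  \[
    \frac An\sum_{j=0}^q\binom nj
    \Bigl(\frac{\sqrt2}5\Bigr)^{n-j}\Bigl(\frac{t_f}5\Bigr)^j .
  \]
  At $t_f=0.9$ the convergence factor is $0.283$ for each fixed $q$ and $0.463$
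  uniformly in $q$, compared with $0.505$ in~\eqref{eq:old}.
\item Theorem~\ref{thm:conv} determines the worst-case error of the conventional
  QBX FMM, and with it the order increase that this method needs.
\item Theorem~\ref{thm:cost} gives a variant of GIGAQBX that obeys the bound just
  displayed and whose cost has no term that depends on the number of sources
  near a disk.
\end{itemize}
The proofs rest on a first-order differential equation for the error of a chain
of translations. It gives access to individual Taylor coefficients, even when the
intermediate expansions diverge on part of the disk.

\section{Overview and Motivation}\label{sec:overview}

\subsection{Quadrature by Expansion and the Acceleration Error}

We identify $\mathbb R^2$ with $\mathbb C$ and write $|z|_\infty$ for the maximum
norm. An \emph{input} consists of finitely many sources $y_k$ with real strengths
$\mu_k$ (quadrature weight times density), expansion disks, and targets. Put
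$A=\sum_k|\mu_k|$. We assume that no source lies in the interior of a disk: if
the disk has center $c$ and radius $r$, then
\begin{equation}\label{eq:free}
  r\le|y_k-c|\qquad\text{for all }k .
\end{equation}
This follows from Condition~1 of~\cite{rko}, which is also imposed
in~\cite{wk2d}. It is needed for the QBX series to converge.

At a target $x$ assigned to this disk, $|x-c|\le r$, unaccelerated QBX returns
the real part of the degree $q$ Taylor polynomial about $c$ of
$-\frac1{2\pi}\sum_k\mu_k\log(y_k-z)$, evaluated at $z=x$. A \emph{point target},
which does not use QBX, is the case $r=0$.

\begin{definition}[Worst-case acceleration error]
The acceleration error of a fast algorithm at a target is the absolute difference
between its output, in exact arithmetic, and that of unaccelerated QBX. Its
supremum over all targets and all inputs with $A=1$ is denoted by $\Eg(p,q)$ for
GIGAQBX with $t_f=t$, and by $\Ec(p,q)$ for the conventional QBX FMM.
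\end{definition}

The orders satisfy $p,q\ge1$, and $n=p+1$ throughout. The symbols $\lesssim$,
$\gtrsim$ and $\asymp$ hide positive absolute constants only.

\subsection{Convergence Without Confinement}

The following heuristic explains the form of our results. A local expansion of
order $p$ about the origin misses the potential of a source $y$ by roughly
$(z/y)^n/n$. If the QBX disk reaches beyond $|z|=|y|$, this function is
exponentially large on the disk, so the maximum of the error over the disk gives
no useful bound. However, QBX keeps only the terms of degree at most $q$ in $w$,
where $z=c+rw$. Their total size is
\[
  \frac1n\sum_{j\le q}\binom nj
  \Bigl(\frac{|c|}{|y|}\Bigr)^{n-j}\Bigl(\frac r{|y|}\Bigr)^j .
\]
Since~\eqref{eq:free} bounds $r/|y|$, this sum is exponentially small whenever
$q/n$ is small enough. Truncating a multipole expansion produces a negative
binomial sum in the same way. A multipole-to-local translation produces both
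sums and a third one, which comes from the terms that both truncations remove.
The third sum turns out to be negligible for GIGAQBX and dominant for the
conventional QBX FMM.

\section{Analysis of Translation Operators for Unconfined Disks}\label{sec:analysis}

\subsection{Analytical Preliminaries}

For a power series $f(w)=\sum_jf_jw^j$, put $\|f\|_q=\sum_{j\le q}|f_j|$. For
$\alpha,\beta\ge0$, let
\[
  g_j(\alpha,\beta)=\binom nj\alpha^{n-j}\beta^j,\qquad
  h_j(\alpha,\beta)=\binom{n+j-1}j\alpha^n\beta^j
\]
be the coefficients of $(\alpha+\beta w)^n$ and of $(\alpha/(1-\beta w))^n$, with
$g_j=0$ for $j>n$. Their partial sums are $G_q=\sum_{j\le q}g_j$ and
$H_q=\sum_{j\le q}h_j$. In partial sums we allow $q=0$.

\begin{lemma}[Comparison of partial sums]\label{lem:compare}
\leavevmode
\begin{enumerate}
\item[(a)] Let $\varphi,\psi$ have nonnegative coefficients. If
  $\|\varphi\|_q\le\|\psi\|_q$ for all $q$, then
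  $\|\varphi^l\|_q\le\|\psi^l\|_q$ for all $l$ and $q$. In particular, if
  $\varphi(0)\le\alpha$ and $\varphi(1)\le\alpha+\beta$, then
  $\|\varphi^n\|_q\le G_q(\alpha,\beta)$.
\item[(b)] We have $h_j(\alpha,\beta)\le g_j(\alpha,\beta)$ if $\alpha\le1/3$ and
  $j\le4n/5$, and also if $\alpha\le3/5$ and $j\le n/4$.
\item[(c)] We have $\binom{p+k}k\le4^k\binom pk$ for $0\le k\le p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $\chi$ has nonnegative coefficients, then
$\|\chi\varphi\|_q=\sum_{j\le q}\chi_j\|\varphi\|_{q-j}\le\|\chi\psi\|_q$. Replace
the factors $\varphi$ by $\psi$ one at a time. For the last claim take
$\psi=\alpha+\beta w$.

(b) We have $h_j=g_j\prod_{k<j}\alpha\frac{n+k}{n-k}$. In the second case each
factor is at most one. In the first case, convexity of $\log\frac{1+x}{1-x}$
gives $\frac{1+x}{1-x}\le9^{5x/4}$ on $[0,4/5]$. Since $\sum_{k<j}k/n\le2j/5$,
the product is at most $(3\alpha)^j\le1$.

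(c) The quotient of the two binomial coefficients is
$\prod_{l=1}^k\frac{p+l}{p+1-l}$. The factors increase with $l$, so their
geometric mean is at most its value for $k=p$, which is $\binom{2p}p^{1/p}\le4$.
\end{proof}

We say that $(\alpha,\beta)$ is \emph{dominated} by $(\alpha',\beta')$ if
$\alpha\le\alpha'$ and $\alpha+\beta\le\alpha'+\beta'$. By part~(a), this implies
$G_q(\alpha,\beta)\le G_q(\alpha',\beta')$ for all $q$.

Our lower bounds must apply to real parts. For this we use a classical fact,
which follows from
$F_j=\frac1\pi\int_0^{2\pi}\Re F(e^{\ii\psi})e^{-\ii j\psi}\,d\psi$ ($j\ge1$),
applied on the unit disk and on the disk of radius $1-|w|$ about $w$.

\begin{proposition}\label{prop:real}
Let $F$ be a polynomial with $|\Re F|\le E$ on the closed unit disk. Then
$|F_j|\le2E$ for $j\ge1$, and $|F'(w)|\le2E/(1-|w|)$ for $|w|<1$.
\end{proposition}

\subsection{Error Estimates for Chained Translations}\label{sec:chains}

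Multipole-to-multipole and local-to-local shifts of a fixed order add no
error~\cite[Lemmas~2.3 and~2.5]{gr}. As in~\cite{wk2d}, it therefore suffices to
consider three chains by which the potential $-\log(y-z)$ can reach a QBX center
$c$. It passes through a local expansion about $0$ (chain L), a multipole
expansion about $m$ (chain M), or the latter followed by the former (chain ML).
These intermediate expansions have order $p$. Put
\[
  u=y-m,\qquad Z=z/m,\qquad U=-u/m,\qquad C=c/m .
\]
The two truncations are Taylor truncations in $z$ and in $u$, and
$y-z=m(1-Z-U)$. For $z$ near $c$, the potential minus its approximation is thus
\begin{equation}\label{eq:errors}
  e(z)=
  \begin{cases}
    \displaystyle\sum_{j\ge n}\frac1j\Bigl(\frac zy\Bigr)^j & \text{(L)},\\[2.5ex]
    \displaystyle\sum_{l\ge n}\frac1l\Bigl(\frac u{z-m}\Bigr)^l & \text{(M)},\\[2.5ex]
    \displaystyle\sum_{\max(j,l)\ge n}\frac{(j+l-1)!}{j!\,l!}Z^jU^l & \text{(ML)}.
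  \end{cases}
\end{equation}
Let $f(w)=e(c+rw)$, and let $F(w)=\sum_{j\le q}f_jw^j$. A unit source contributes
$\frac1{2\pi}\Re F(w)$ to the error at the target $c+rw$. We put
\[
  E=\max_{|w|\le1}|\Re F(w)|,\qquad\text{so that}\qquad E\le\|f\|_q .
\]

The geometry enters through $\zeta=r/(y-c)$ and the three pairs
\[
  (\alpha_L,\beta_L)=\frac{(|c|,r)}{|y|},\qquad
  (\alpha_M,\beta_M)=\frac{(|u|,r)}{|m-c|},\qquad
  (\alpha_X,\beta_X)=\frac{4|u|}{|m|^2}\,(|c|,r).
\]
Chain L involves only the first pair and chain M only the second. For the
quantities that occur in a given chain, we assume
\begin{equation}\label{eq:standing}
  |\zeta|\le1,\qquad \alpha_L,\alpha_M\le\sqrt2/3,\qquad
  |C|,|U|\le\sqrt2/4\quad\text{(the last for ML only)}.
\end{equation}
These conditions hold for every interaction in GIGAQBX and in the conventional
QBX FMM. They imply that the denominators $|y|$, $|m-c|$ and $|m|$ of the pairs
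involved are $\asymp|y-c|$. The only restriction on $r$ is~\eqref{eq:free}.

\begin{lemma}[A differential equation for the error]\label{lem:ode}
We have $(y-z)e'(z)=Q(z)$, where $Q=(z/y)^p$ for chain L, $Q=(u/(z-m))^n$ for
chain M, and
\[
  Q=Z^p\sum_{l=0}^p\binom{p-1+l}lU^l+U^n\sum_{j=0}^{p-1}\binom{p+j}jZ^j
\]
for chain ML. If $Q(c+rw)=\sum_kQ_kw^k$, then
\begin{equation}\label{eq:rec}
  jf_j-\zeta(j-1)f_{j-1}=\zeta Q_{j-1}\qquad(j\ge1).
\end{equation}
\end{lemma}

\begin{proof}
For L and M, differentiate~\eqref{eq:errors} and sum the geometric series. For
ML,
\[
  \partial_Ze=\frac1{1-Z-U}-\sum_{j\le p-1,\ l\le p}\binom{j+l}jZ^jU^l .
\]
Multiply by $1-Z-U$. By Pascal's rule, all terms cancel except those with $j=p$
or $l=p+1$, and these give $Q$. In the variable $w$ the equation reads
$(1-\zeta w)f'(w)=\zeta Q(c+rw)$, which is~\eqref{eq:rec}.
\end{proof}

On the line $Z+U=1$, this computation reduces to the Chaundy--Bullard identity
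$Q=1$; see~\cite{ks} for that identity and its history.

Define
\[
  Q_k^L=\binom pk\frac{c^{p-k}r^k}{y^p},\qquad
  Q_k^M=\binom{p+k}k\frac{(-u)^nr^k}{(m-c)^{n+k}},\qquad
  Q_k^X=\binom{2p}p\binom pkU^nC^{p-k}\Bigl(\frac rm\Bigr)^k .
\]
Then $Q_k=Q_k^L$ for chain L and $Q_k=Q_k^M$ for chain M. For $1\le j\le n$, direct
substitution gives
\begin{equation}\label{eq:convert}
\begin{gathered}
  \frac{|\zeta Q_{j-1}^L|}j=\frac{|y|}{|y-c|}\,\frac{g_j(\alpha_L,\beta_L)}n,
  \qquad
  \frac{|\zeta Q_{j-1}^M|}j=\frac{|m-c|}{|y-c|}\,\frac{h_j(\alpha_M,\beta_M)}{n+j-1},\\
  \frac{|\zeta Q_{j-1}^X|}j=\frac{|m|}{|y-c|}\binom{2p}p
  \frac{g_j(\alpha_X,\beta_X)}{4^nn}\asymp n^{-3/2}g_j(\alpha_X,\beta_X).
\end{gathered}
\end{equation}

\begin{lemma}[Splitting the multipole-to-local error]\label{lem:split}
For chain ML we have $Q_k=0$ for $k>p$, and the following hold.
\begin{enumerate}
\item[(a)] For $0\le k\le p$,
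  $|Q_k-Q_k^L|\le|Q_k^M|+(2p+8)|Q_k^X|$.
\item[(b)] For $0\le k\le n/4$, $Q_k=Q_k^L+Q_k^M-\vartheta_kQ_k^X$ with
  $|\vartheta_k|\lesssim1$. Moreover $|\vartheta_k|\ge1/2$ once $n$ exceeds an
  absolute constant.
\end{enumerate}
\end{lemma}

\begin{proof}
The polynomial $Q$ has degree at most $p$. From
$\binom{p+j}j\binom jk=\binom{p+k}k\binom{p+j}{j-k}$ we obtain
\[
  Q_k=\Bigl(\frac rm\Bigr)^k
  \Bigl[\binom pkC^{p-k}S+\binom{p+k}kU^nS_k\Bigr],
\]
where
\[
  S=\sum_{l\le p}\binom{p-1+l}lU^l,\qquad
  S_k=\sum_{l<p-k}\binom{p+k+l}lC^l .
\]
The corresponding infinite series sum to $(1-U)^{-p}$ and $(1-C)^{-n-k}$. Putting
these in place of $S$ and $S_k$ gives $Q_k^L+Q_k^M$. Since
$\binom{p+k}k\binom{2p}{p-k}=\binom{2p}p\binom pk$, the two omitted tails
contribute $-\vartheta_kQ_k^X$, with
\begin{equation}\label{eq:theta}
  \vartheta_k=\frac pn\sum_{l\ge0}U^l\prod_{\lambda=0}^{l-1}
  \frac{2n-1+\lambda}{n+1+\lambda}
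  +\sum_{l\ge0}C^l\prod_{\lambda=0}^{l-1}\frac{2n-1+\lambda}{n-k+\lambda}.
\end{equation}
The first series is bounded by $1/(1-2|U|)<4$.

(a) Let $a_l=\binom{p+k+l}l|C|^l$. The ratio of consecutive terms is
nonincreasing in $l$, and it is at most $2|C|\le1/\sqrt2$ for $l\ge2p$. So there
are two cases. Either $a_0\le\dots\le a_{p-k}$, and then $|S_k|\le pa_{p-k}$. Or
$a_l$ is nonincreasing for $l\ge p-k$, and then
$\sum_{l\ge p-k}a_l\le(2p+4)a_{p-k}$. In both cases
$|S_k|\le|1-C|^{-n-k}+(2p+4)a_{p-k}$. Together with the bound on the tail of $S$,
this proves~(a).

(b) Put $C'=nC/(n-k)$, so that $|2C'|\le2\sqrt2/3<1$. The $l$-th terms of the two
series in~\eqref{eq:theta} are bounded by $|2U|^l$ and $|2C'|^l$, which gives
$|\vartheta_k|\lesssim1$. For fixed $l$, these terms differ from $(2U)^l$ and
$(2C')^l$ by $o(1)$ as $n\to\infty$, uniformly in $k$, $C$ and $U$. Hence
\[
  \vartheta_k=\frac1{1-2U}+\frac1{1-2C'}+o(1)
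\]
uniformly. Both fractions have real part greater than $1/2$.
\end{proof}

\begin{lemma}[Upper bound for a chain]\label{lem:upper}
Let $\Lambda_j=n^{-1/2}$ for $j\le n/4$ and $\Lambda_j=n^{1/2}$ otherwise. For
chain ML,
\[
  \|f\|_q\lesssim\frac1n\sum_{l=0}^q|\zeta|^l\,\Sigma_{q-l},\qquad
  \Sigma_q=\sum_{j=0}^{\min(q,n)}
  \bigl[g_j(\alpha_L,\beta_L)+h_j(\alpha_M,\beta_M)
  +\Lambda_jg_j(\alpha_X,\beta_X)\bigr].
\]
The same bound holds for chain L with only the first term in the bracket. If
$q\le n$, it holds for chain M with only the second.
\end{lemma}

\begin{proof}
Put $P_0=|f_0|$ and $P_j=|\zeta Q_{j-1}|/j$ for $j\ge1$. By~\eqref{eq:rec},
$|f_j|\le|\zeta||f_{j-1}|+P_j$, and so
$\|f\|_q\le\sum_{l\le q}|\zeta|^l\sum_{j\le q-l}P_j$. For chains L and ML,
$P_j=0$ when $j>n$. It remains to show that $nP_j$ is at most a constant times
the $j$-th bracket for $j\le n$. For $j\ge1$ this follows from~\eqref{eq:convert}
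and Lemma~\ref{lem:split}.

For $j=0$ and chains L and M, it follows from~\eqref{eq:errors}. For ML, split
the absolutely convergent double series for $e(c)$ into the terms with $j\ge n$,
plus those with $l\ge n$, minus those with both. The first two parts are the
errors of chains L and M at $c$. Since $\binom{j+l}j\le2^{j+l}/\sqrt{j+l}$, the
third part is bounded by
\[
  (2n)^{-3/2}\sum_{j,l\ge n}|2C|^j|2U|^l\lesssim n^{-3/2}\alpha_X^n .\qedhere
\]
\end{proof}

\section{The Algorithms}\label{sec:algorithms}

\subsection{Tree and Interaction Lists}\label{sec:lists}

We recall the features of the two algorithms that we use. Both build a quadtree,
subdividing a box when it owns more than $\nmax$ particles that could pass to its
children. The radius $|b|$ of a box $b$ is half its width. Each source reaches
each center exactly once. It does so either directly, with no error, or through
one of the lists below.

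\paragraph{GIGAQBX \cite[Sections~4.3 and~4.4]{wk2d}.}
Write $t=t_f$. The target confinement region $\tcr(b)$ is the square of radius
$(1+t)|b|$ concentric with $b$. A center passes to the child containing it only
if its disk lies in the confinement region of that child. The disk then lies in
$\tcr(b)$ whenever $b$ is the owner of the center or an ancestor of the owner.
The \emph{$2$-colleagues} of $b$ are the boxes of its level in the $5\times5$
block around it, including $b$.
\begin{itemize}
\item \emph{List 2} (chain ML; $b$ is the owner or an ancestor) consists of the
  children of the $2$-colleagues of the parent of $b$ that are not $2$-colleagues
  of $b$.
\item \emph{List 3 far} (chain M; $b$ is the owner) consists of the boxes that are
  maximal among those proper descendants $d$ of $2$-colleagues of $b$ whose
  centers have $\ell^\infty$ distance at least $3|d|+t|b|$ from $b$.
\item \emph{List 4 far} (chain L; $b$ is the owner or an ancestor) contains only
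  leaves $d$ with $|d|\ge|b|$ whose $\ell^\infty$ distance from the center of $b$
  is at least $3(1+t)|b|$.
\end{itemize}
The definitions make sense for all $t\in[0,\infty]$. For $t=\infty$ there is no
confinement and the last two lists are empty.

\paragraph{The conventional QBX FMM \cite{rko}.}
We use the Laplace version with a fixed order, as described
in~\cite[Section~2.3]{wk2d}. It is the adaptive FMM of~\cite{cgr}, with each
center owned by the leaf that contains it. List 2 (chain ML) consists of the
children of the same-level neighbors of the parent of $b$ that are not adjacent
to $b$. In List 3 (chain M), the center of the source box $d$ has $\ell^\infty$
distance at least $3|d|$ from $b$. In List 4 (chain L), the sources have
$\ell^\infty$ distance at least $3|b|$ from the center of $b$.

\begin{remark}[Realizing a single interaction]\label{rem:realize}
Let $b$ and $d$ be disjoint dyadic subsquares of a large square. Take one unit
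source in $d$ and one disk centered in $b$ that satisfies~\eqref{eq:free} and,
for GIGAQBX, lies in $\tcr(b)$. Point targets carry no charge, so we may add them
freely. Two of them fix the root box. Placing $\nmax+1$ more in $d$, and as many
in a sibling of $b$, makes $d$ a box of the tree and $b$ a leaf that owns the
center. If $d$ is on one of the above lists of $b$, the worst-case error is then
at least $E/(2\pi)$. By continuity, the center and the source may lie on the
boundaries of their boxes.

In particular, $\Eg(p,q)$ and $\Ec(p,q)$ have a positive lower bound that depends
only on $p$. Indeed, a List~2 interaction with $r=0$ approximates $\log|y-z|$ by
a polynomial, which cannot be exact throughout $b$.
\end{remark}

\subsection{Accuracy of GIGAQBX}\label{sec:giga}

Two quantities govern the error. The first belongs to List~2. For $0\le s\le5$,
let
\[
  \alpha_s=\frac{\sqrt2}{|5+\ii s|},\qquad
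  \beta_s=\frac{\min\{t,\,|6+\ii(1+s)|\}}{|5+\ii s|},\qquad
  \Psi_q^{V}=\max_{0\le s\le5}G_q(\alpha_s,\beta_s).
\]
If $t\le\sqrt{37}$, the maximum is at $s=0$, and $\Psi_q^V=G_q(\sqrt2/5,t/5)$. The
second belongs to List~3 far. For finite $t$ and integers $k\ge0$, let
\[
  T_k=2^{k+1}t,\qquad D_k=3+2\lceil2^kt\rceil,\qquad
  \varphi_k(w)=\frac{\sqrt2}{D_k-T_kw}.
\]
Thus $D_k$ is the least odd integer that is at least $3+T_k$. We put
\[
  \Psi_q^W=\sup_{k\ge0}\|\varphi_k^n\|_q
  =\sup_{k\ge0}H_q\Bigl(\frac{\sqrt2}{D_k},\frac{T_k}{D_k}\Bigr)
  \quad\text{for }t<1,\qquad \Psi_q^W=0\quad\text{for }t\ge1 .
\]
We always have $\varphi_k(1)\le\sqrt2/3$, and $\varphi_k(0)\le\sqrt2/5$ if $t>0$.
Lemma~\ref{lem:compare}(a) therefore gives
\begin{equation}\label{eq:WV}
  \|\varphi_k^n\|_q\le G_q\Bigl(\frac{\sqrt2}5,\frac{2\sqrt2}{15}\Bigr)
  \qquad(0<t<\infty).
\end{equation}
The right side is at most $\Psi_q^V$ when $t\ge2\sqrt2/3$. We also have
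$\Psi_q^W\le\Psi_q^V$ for $t=0.9$, because then $D_k-T_k\ge3.2$ and
$\sqrt2/3.2\le(\sqrt2+0.9)/5$. In these cases the next theorem reduces to the
formula in Section~\ref{sec:intro}.

\begin{theorem}[Worst-case error of GIGAQBX]\label{thm:giga}
Let $t\in[0,\infty]$, $p,q\ge1$ and $n=p+1$. If $t\le15/4$ or $q\le2n/3$, then
\[
  \Eg(p,q)\asymp\frac{\max\{\Psi_q^V,\Psi_q^W\}}n .
\]
In the remaining case the lower bound still holds, and $\Eg(p,q)\gtrsim1.02^n$.
The implied constants do not depend on $t$, $p$, $q$ or $\nmax$.
\end{theorem}

\begin{proof}[Proof of the upper bound]
It suffices to bound $\|f\|_q$ for one source on each list.

\emph{List 2.} Scale so that $b=[-1,1]^2$, and put $\delta=1-|c|_\infty\in[0,1]$.
Confinement gives $r\le t+\delta$, and hence
$|c|+r\le\sqrt2(1-\delta)+t+\delta\le\sqrt2+t$. The coordinates of $m$ are even
integers, and
\[
  |u|_\infty\le1,\quad |m|_\infty\ge6,\quad |y|_\infty\ge5,\quad
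  |m-c|_\infty\ge5+\delta,\quad |y-c|\ge4+\delta .
\]
We first show that
\begin{equation}\label{eq:claim}
  \Sigma_q\lesssim\Psi_q^V\qquad
  \text{for every }q\ge0\text{ such that }t\le15/4\text{ or }q\le2n/3 .
\end{equation}

We use the following observation twice. Suppose that
\[
  |v|_\infty=5\lambda,\quad\lambda\ge1,\quad|v'|_\infty\le1,\quad
  r\le|v-v'|,\quad |v'|+r\le\lambda(\sqrt2+t).
\]
Then $(|v'|,r)/|v|$ is dominated by $(\alpha_s,\beta_s)$ for some $s$. Indeed,
after a symmetry of the square, $v=\lambda(5+\ii s)$ with $0\le s\le5$, and
$r\le|v+1+\ii|\le\lambda|6+\ii(1+s)|$.

For the local term of $\Sigma_q$, take $(v,v')=(y,c)$. This gives
$G_q(\alpha_L,\beta_L)\le\Psi_q^V$.

For the multipole term, note that $\alpha_M\le\sqrt2/5$. There are three cases.
\begin{itemize}
\item Let $t\le5-\sqrt2$. The series $\varphi=\alpha_M/(1-\beta_Mw)$ has
  $\varphi(1)=|u|/(|m-c|-r)\le\sqrt2/(5-t)\le(\sqrt2+t)/5$. By
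  Lemma~\ref{lem:compare}(a), $H_q(\alpha_M,\beta_M)\le\Psi_q^V$.
\item Let $t>5-\sqrt2$ and $q\le4n/5$. The observation applies to
  $(v,v')=(m-c,-u)$, because $\lambda\ge1+\delta/5$ and
  $\sqrt2+t+\delta\le(1+\delta/5)(\sqrt2+t)$. With Lemma~\ref{lem:compare}(b) we
  get $H_q(\alpha_M,\beta_M)\le G_q(\alpha_M,\beta_M)\le\Psi_q^V$.
\item Let $5-\sqrt2<t\le15/4$ and $q>4n/5$. Here
  $\beta_M\le(t+\delta)/(5+\delta)<0.8$, so
  \[
    \sum_{j\le n}h_j(\alpha_M,\beta_M)
    \le1.6^n\sum_{j\ge0}h_j(\alpha_M,\tfrac12)=(3.2\alpha_M)^n\le1 .
  \]
  On the other hand, $\Psi_q^V\ge G_q(\sqrt2/5,1-\sqrt2/5)$. This is the
  probability that a binomial variable of mean $(1-\sqrt2/5)n<0.72n$ is at most
  $q$. By Markov's inequality it exceeds $0.1$.
\end{itemize}

For the third term, note that $4|u|/|m|^2\le\sqrt2/9<0.79/5$. If $t\le\sqrt{37}$,
then $(\alpha_X,\beta_X)$ is dominated by $0.79\,(\alpha_0,\beta_0)$, so that
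$G_q(\alpha_X,\beta_X)\le0.79^n\Psi_q^V$. Now let $t>\sqrt{37}$, so that
$q\le2n/3$. Either $|m|=6$ and $r\le\sqrt{68}$, or $|m|\ge\sqrt{40}$ and
$r\le|m|+2\sqrt2$. In both cases $\beta_X\le1.3\le1.07\beta_0$, while
$\alpha_X\le0.79\alpha_0$. Hence
\[
  G_q(\alpha_X,\beta_X)\le(0.79\cdot1.07^2)^{n/3}\Psi_q^V\le0.91^{n/3}\Psi_q^V .
\]
The exponential gain absorbs $\Lambda_j\le n^{1/2}$, and~\eqref{eq:claim} follows.

If $t\le15/4$, then $|\zeta|\le(t+\delta)/(4+\delta)\le0.95$ and
$\Psi_{q-l}^V\le\Psi_q^V$. If $t>15/4$, then for $j\le q\le2n/3$ and every $s$,
\[
  \frac{g_{j-1}(\alpha_s,\beta_s)}{g_j(\alpha_s,\beta_s)}
  =\frac j{n-j+1}\,\frac{\alpha_s}{\beta_s}\le\frac{2\sqrt2}{15/4}<0.76 ,
\]
so that $\Psi_{q-l}^V\le0.76^l\Psi_q^V$. In either case Lemma~\ref{lem:upper}
and~\eqref{eq:claim} give $\|f\|_q\lesssim\Psi_q^V/n$.

\emph{List 4 far.} Again let $b=[-1,1]^2$. Since $|d|\ge|b|$, the $\ell^\infty$
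distance from $0$ to $d$ is an odd integer, and it is at least $3(1+t)$. If $t>0$,
it follows that $|y|_\infty\ge5$, and the argument for List~2 applies with only
the local term. If $t=0$, then $(|c|+r)/|y|\le\sqrt2/3$, and~\eqref{eq:errors}
gives $\|f\|_q\le\frac2n(\sqrt2/3)^n=\frac2n\Psi_q^W$.

\emph{List 3 far.} Scale so that $|d|=1$ and $|b|=2^{k+1}$, with $b$ centered at
$0$, and put $\delta=|b|-|c|_\infty$. The $\ell^\infty$ distance from $m$ to $b$
is an odd integer that is at least $3+T_k$. Hence $|m-c|\ge D_k+\delta$, while
$r\le T_k+\delta$. For every $j$,
\[
  \Bigl\|\frac u{c+rw-m}\Bigr\|_j
  \le\frac{\sqrt2}{D_k-T_k}
  \Bigl(1-\Bigl(\frac{T_k+\delta}{D_k+\delta}\Bigr)^{j+1}\Bigr)
  \le\|\varphi_k\|_j .
\]
Also, since $\varphi_k(1)\le\sqrt2/3$,
\begin{equation}\label{eq:decay}
  \|\varphi_k^{l+1}\|_q\le\frac{\sqrt2}3\|\varphi_k^l\|_q .
\end{equation}
By~\eqref{eq:errors} and Lemma~\ref{lem:compare}(a),
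$\|f\|_q\le\frac1n\sum_{l\ge n}\|\varphi_k^l\|_q\le\frac2n\|\varphi_k^n\|_q$. This
is at most $\frac2n\Psi_q^W$ if $t<1$. By~\eqref{eq:WV}, it is at most
$\frac2n\Psi_q^V$ if $t\ge1$.
\end{proof}

\begin{proof}[Proof of the lower bound]
Both $\Psi_q^V$ and $\Psi_q^W$ are at most $2^n$. By Remark~\ref{rem:realize} we
may therefore assume that $n$ exceeds an absolute constant, and it suffices to
exhibit interactions with large $E$.

\emph{List 3 far.} Let $t<1$ and $k\ge0$. Let $b$ be centered at $0$ with
$|b|=2^{k+1}$. Take $c=|b|+\ii$ and $r=T_k$, and let $d$ be the box of radius one
centered at $m=c+D_k$. Since $D_k+1<6+T_k<4|b|$, the box $d$ lies in a
$2$-colleague of $b$. It meets the separation criterion of List~3 far. Its parent
does not, because $D_k+1<6+T_k$. No higher ancestor does either, because the
criterion passes from a box to its children. So $d$ is in List~3 far of $b$.

Let $\psi$ be the largest multiple of $\pi/n$ in $[0,\pi/4]$, and place the source
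at $u=-1-\ii\tan\psi$. Then $u/(c+rw-m)=\gamma e^{\ii\psi}\varphi_k(w)$, where
$\gamma=1/(\sqrt2\cos\psi)$. As $\tan\le1$ on $[0,\pi/4]$, we have
$e^{-\pi/n}\le\gamma\le1$. By~\eqref{eq:errors},
\[
  F(1)=\sum_{l\ge n}\frac{(\gamma e^{\ii\psi})^l}l\|\varphi_k^l\|_q .
\]
The first term is real. By~\eqref{eq:decay}, the remaining terms total at most
$\sqrt2/(3-\sqrt2)<0.9$ times its modulus. Thus
$E\ge0.1e^{-\pi}\|\varphi_k^n\|_q/n$, and $\Eg\gtrsim\Psi_q^W/n$.

\emph{List 2.} Fix $s\in[0,5]$, and write $g_j$ and $G_q$ for the values at
$(\alpha_s,\beta_s)$. If $g_0>G_q/2$, then $g_1<g_0$, which forces $t<1$. In that
case $D_0\le5$ and $G_q<2(\sqrt2/5)^n\le2\Psi_q^W$, so the previous step applies.
We may thus assume $g_0\le G_q/2$. The mean index
$\bar\jmath=G_q^{-1}\sum_{j\le q}jg_j$ is then at least $1/2$.

Let $b=[-1,1]^2$ and
\[
  c=1+\ii,\qquad y=-(5+\ii s),\qquad r=\min\{t,|y-c|\},\qquad m=-(6+2\ii l),
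\]
where $l\in\{0,1,2\}$ satisfies $|s-2l|\le1$. The box centered at $m$ is in List~2
of $b$, and $(\alpha_L,\beta_L)=(\alpha_s,\beta_s)$. For $l=0,1,2$ we have,
respectively,
\[
  |y|^2\le26,\,34,\,50,\qquad|m-c|^2=50,\,58,\,74,\qquad|m|^2=36,\,40,\,52 .
\]
So both $|y|/|m-c|$ and $4|u||y|/|m|^2$ are less than $0.83$. Using $|u|\le|c|$,
$|c|/|m-c|\le1/5$ and Lemma~\ref{lem:compare}(c), we find for $0\le k\le p$ that
\begin{align*}
  \Bigl|\frac{Q_k^M}{Q_k^L}\Bigr|
  &=\frac{\binom{p+k}k}{\binom pk}\Bigl(\frac{|c|}{|m-c|}\Bigr)^k
  \frac{|u|}{|m-c|}\Bigl(\frac{|u||y|}{|c||m-c|}\Bigr)^p\le0.83^p,\\
  \Bigl|\frac{Q_k^X}{Q_k^L}\Bigr|
  &=\binom{2p}p|U|^n\Bigl|\frac ym\Bigr|^p\le0.83^p .
\end{align*}
For large $n$, Lemma~\ref{lem:split}(a) now gives $|Q_k-Q_k^L|\le|Q_k^L|/2$ for
all $k$.

Summing~\eqref{eq:rec} over $j\le q$ yields the polynomial identity
\begin{equation}\label{eq:trunc}
  \zeta\sum_{k<q}Q_kw^k=(1-\zeta w)F'(w)+\zeta qf_qw^q .
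\end{equation}
Evaluate it at $w=\rho c/|c|$, where $\rho=1-1/(2\nu)$ and $\nu=1+\bar\jmath$. By
Proposition~\ref{prop:real} and $q\rho^q\le qe^{-q/(2\nu)}\le\nu$, the right side
has modulus at most $10\nu E$. At this $w$ the numbers $Q_k^Lw^k$ all have the same
argument. By~\eqref{eq:convert} and $|y|/|y-c|\ge1/2$, the left side has modulus
at least
\[
  \frac12\sum_{k<q}|\zeta Q_k^L|\rho^k\ge\frac1{4n}\sum_{j=1}^qjg_j\rho^{j-1}.
\]
With $k=j-1$, the weights $jg_j$ are proportional to
$(n-k)\mathbf 1_{k<q}\,g_k$ on $0\le k\le\min(q,n)$. The factor multiplying $g_k$
is nonincreasing in $k$, so the mean of $k$ under these weights is at most
$\bar\jmath$. Jensen's inequality and $\rho^\nu\ge1/2$ give
\[
  \sum_{j=1}^qjg_j\rho^{j-1}\ge\bar\jmath\,G_q\,\rho^{\bar\jmath}
  \ge\bar\jmath\,G_q/2 .
\]
Thus~\eqref{eq:trunc} implies $10(1+\bar\jmath)E\ge\bar\jmath\,G_q/(8n)$, and
$E\ge G_q/(240n)$. Maximizing over $s$ gives $\Eg\gtrsim\Psi_q^V/n$.

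Finally, let $t>15/4$ and $q>2n/3$. Then
$\Psi_q^V\ge g_{\lfloor2n/3\rfloor}(\sqrt2/5,3/4)$. The $n$-th root of this
quantity tends to $(\frac{27}4\cdot\frac{\sqrt2}5\cdot\frac9{16})^{1/3}>1.02$.
\end{proof}

\begin{remark}
For $t\le4$, confinement alone gives $r\le|y-c|$ for every source on the three
lists. The upper bound then does not need~\eqref{eq:free}. In particular, it
improves~\eqref{eq:old} on the whole range of that estimate with no added
hypothesis.
\end{remark}

\subsection{Accuracy of the Conventional QBX FMM}\label{sec:conv}

With only one box between the source and target boxes, the third term of
Lemma~\ref{lem:upper} becomes the largest.

\begin{theorem}[Worst-case error of the conventional QBX FMM]\label{thm:conv}
Let $p,q\ge1$ and $n=p+1$. If $q\le n/4$, then
\[
  \Ec(p,q)\asymp n^{-3/2}\binom nq(2\sqrt5)^q\,2^{-n}.
\]
If $q>n/4$, then $\Ec(p,q)\gtrsim1.25^n$.
\end{theorem}

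\begin{proof}
Write $g_j^*=g_j(1/2,\sqrt5)=\binom nj(2\sqrt5)^j2^{-n}$. On all three lists,
$\alpha_L,\alpha_M\le\sqrt2/3$ wherever they occur, and~\eqref{eq:free} gives
$\beta_L,\beta_M\le1+\sqrt2/3$. By Lemma~\ref{lem:compare}(b),
\begin{equation}\label{eq:minor}
  g_j(\alpha_L,\beta_L),\ h_j(\alpha_M,\beta_M)\le0.95^ng_j^*
  \qquad(j\le n/4).
\end{equation}
For List~2, scale so that $b=[-1,1]^2$. Then $|m|\ge4$, so $\alpha_X\le1/2$. If
$|m|=4$, then $r\le|y-c|\le\sqrt{40}$ and $\beta_X\le\sqrt5$. Otherwise
$|m|\ge\sqrt{20}$, and $\beta_X\le4\sqrt2(|m|+2\sqrt2)/|m|^2<\sqrt5$. Hence
$g_j(\alpha_X,\beta_X)\le g_j^*$. For $j\le n/4$ we also have
$g_{j-1}^*\le g_j^*/13$. Lemma~\ref{lem:upper} now gives
$\|f\|_q\lesssim n^{-3/2}g_q^*$ for $q\le n/4$ on every list. This is the upper
bound.

For the lower bound we may again assume that $n$ is large. Take the List~2
interaction
\[
  b=[-1,1]^2,\qquad c=-1-\ii,\qquad m=4,\qquad y=5+\ii,\qquad r=|y-c|=\sqrt{40},
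\]
for which $(\alpha_X,\beta_X)=(1/2,\sqrt5)$. Let $j=\min\{q,\lfloor n/4\rfloor\}$.
By~\eqref{eq:rec} and Proposition~\ref{prop:real}, $|\zeta Q_{j-1}|/j\le4E$. By
Lemma~\ref{lem:split}(b),
\[
  |Q_{j-1}|\ge\tfrac12|Q_{j-1}^X|-|Q_{j-1}^L|-|Q_{j-1}^M| .
\]
By~\eqref{eq:convert} and~\eqref{eq:minor}, the last two terms are
$O(\sqrt n\,0.95^n)$ times the first. Therefore $E\gtrsim n^{-3/2}g_j^*$. This
proves the claim for $q\le n/4$. For $q>n/4$, note that
$(g_{\lfloor n/4\rfloor}^*)^{1/n}\to2\cdot3^{-3/4}20^{1/8}>1.25$.
\end{proof}

\subsection{Complexity}\label{sec:cost}

Let $N$ be the total number of sources, centers and targets, $N_C$ the number of
centers, $N_B$ the number of boxes, and $L$ the number of levels. We count
operations as in~\cite{wk2d} and exclude the construction of the tree. For fixed
$t\in(0,1)$ and $\nmax$, and for $q\le p$, the cost bound
of~\cite[Theorem~16]{wk2d} is
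\[
  O\bigl((N+N_B)p^2+NLp+N_CM_Cp\bigr).
\]
Here $M_C$ is the average number of sources within $\ell^\infty$ distance $8r/t$
of a center. The last two terms come from direct interactions with small source
boxes. Because of~\eqref{eq:free}, the multipole expansion of such a box can be
used even if the box touches the disk. This leads to the following modification,
whose acceptance test is of the type introduced by Barnes and Hut~\cite{bh}.

\begin{definition}[Modified near field]\label{def:mod}
For each center or point target $c$ with owner $b$, omit all interactions of
GIGAQBX with the proper descendants of the $2$-colleagues of $b$. Instead,
\emph{visit} each child of a $2$-colleague of $b$. A visit to a box $d$ with
center $m$ does nothing if $d$ contains no source. Otherwise:
\begin{itemize}
\item if $16(1+q/n)|d|\le|m-c|$, then $d$ is \emph{accepted}, and its multipole
  expansion is translated to $c$;
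\item if not, $d$ is \emph{rejected}; its sources are treated directly if it is a
  leaf, and its children are visited if it is not.
\end{itemize}
\end{definition}

\begin{theorem}[Accuracy and cost of the modified algorithm]\label{thm:cost}
Let $0<t<1$. For every input and all $p,q\ge1$, the acceleration error of GIGAQBX
with the near field of Definition~\ref{def:mod} is
\[
  \lesssim\frac An\,G_q\Bigl(\frac{\sqrt2}5,\frac t5\Bigr)
  \le\frac An\Bigl(\frac{\sqrt2+t}5\Bigr)^n .
\]
If $q\le p$, its cost is $O((N+N_B)p^2)$, with a constant that depends only on $t$
and $\nmax$.
\end{theorem}

\begin{proof}
Each source is still counted exactly once. List~2 and List~4 far are unchanged,
and the proof of Theorem~\ref{thm:giga} bounds their errors by a constant times
$\Psi_q^V/n$ per unit strength. Consider a source in an accepted box, and put
$\eta=\sqrt2/16$. Then $\alpha_M(1+q/n)\le\eta$, and $\beta_M\le1+\alpha_M$
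by~\eqref{eq:free}. Using~\eqref{eq:errors} and
$\sum_{j\le q}\binom{l+j-1}j=\binom{l+q}l\le(e(1+q/l))^l$, we obtain
\[
  \|f\|_q\le\frac{(1+\alpha_M)^q}n\sum_{l\ge n}\binom{l+q}l\alpha_M^l
  \le\frac{e^{\eta n}}n\sum_{l\ge n}(e\eta)^l
  \le\frac2n\Bigl(\frac{\sqrt2}5\Bigr)^n,
\]
since $\eta e^{1+\eta}<0.27$. This proves the error bound.

Now let $q\le p$. By~\cite[Section~4.6]{wk2d}, a box has at most $75$ boxes in
List~2, $63$ in List~4 far and $42$ in List~4 close, and at most $9$ boxes in
List~1 that are at least as large as itself. Each leaf holds at most $\nmax$
sources. The unchanged stages therefore cost $O((N+N_B)p^2)$. A visit costs
$O(pq+\nmax q)$. Each center makes at most $100$ initial visits and at most four
further visits per rejected box. It remains to count the pairs $(c,d)$ in which
$d$ is rejected for $c$. Such a pair satisfies $|d|<|b|$ and $|m-c|<32|d|$.

Suppose first that the disk of $c$ does not fit in the confinement region of the
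child square of $b$ that contains $c$. As observed in~\cite{wk2d}, this implies
$r>t|b|/2$. Since $d$ contains a source, \eqref{eq:free} gives
$r\le|m-c|+\sqrt2|d|<34|d|$. Hence $t|b|/68<|d|<|b|$. This allows at most
$\log_2(68/t)$ levels for $d$, and each level has $O(1)$ boxes with
$|m-c|<32|d|$. These centers account for $O(N\log(2/t))$ pairs.

All other centers, and all point targets, are owned by leaves, with at most
$\nmax$ in each. Fix $d$. The owner of $c$ is then a leaf larger than $d$ that
meets the disk of radius $32|d|$ about $m$. There are $O(1)$ such leaves, since
they contain distinct grid squares of the level of $d$ that meet this disk. These
centers account for $O(\nmax N_B)$ pairs.
\end{proof}

The cost is thus linear in $N$ whenever $N_B=O(N)$. The assumptions
in~\cite{wk2d} that $M_C=O(1)$ and that the tree is level-restricted are not
needed.

\section{Results on the Choice of Orders}\label{sec:results}

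We now read off from Theorems~\ref{thm:giga} and~\ref{thm:conv} how large the FMM
order has to be.

\begin{corollary}[Convergence factors of GIGAQBX]\label{cor:giga}
\leavevmode
\begin{enumerate}
\item[(a)] Fix $q$ and $t\in(0,\infty]$. As $p\to\infty$, $\Eg(p,q)$ stays between
  two positive constant multiples of $p^{q-1}(\sqrt2/5)^p$.
\item[(b)] If $t\le5-\sqrt2$, then
  \[
    \sup_q\Eg(p,q)\asymp\frac1n
    \max\Bigl\{\frac{\sqrt2+t}5,\ \sup_{k\ge0}\frac{\sqrt2}{D_k-T_k}\Bigr\}^n
    \le\frac1n\max\Bigl\{\frac{\sqrt2+t}5,\frac{\sqrt2}3\Bigr\}^n .
  \]
  If $t>5-\sqrt2$, then $\sup_q\Eg(p,q)$ grows at least exponentially in $p$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a), we have $\alpha_s\le\alpha_0=\sqrt2/5$, the $\beta_s$ are bounded, and
$\beta_0>0$. So $\Psi_q^V$ is of order $n^q(\sqrt2/5)^n$, and by~\eqref{eq:WV} the
order of $\Psi_q^W$ is no larger. For (b), use
$\sup_qG_q(\alpha,\beta)=(\alpha+\beta)^n$ and
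$\sup_q\|\varphi_k^n\|_q=\varphi_k(1)^n$.
\end{proof}

At fixed $q$, a positive confinement factor therefore affects only the constant in
the error. For $t_f=0.9$ and small tolerances, the order prescribed
by~\eqref{eq:old} is asymptotically about $1.85$ times the order that is needed.

\begin{corollary}[Order increase in the conventional QBX FMM]\label{cor:conv}
\leavevmode
\begin{enumerate}
\item[(a)] Let $\kappa_*\approx0.1644$ be the root in $(0,1/4)$ of
  $(2\sqrt5)^\kappa=2\kappa^\kappa(1-\kappa)^{1-\kappa}$. Suppose that
  $p\to\infty$ and $q/p\to\kappa$. Then $\Ec$ tends to zero exponentially if
  $\kappa<\kappa_*$, and grows at least exponentially if $\kappa>\kappa_*$. The
  threshold is $p/q=1/\kappa_*\approx6.08$.
\item[(b)] For fixed $q$, the least $p$ with $\Ec(p,q)\le\varepsilon$ is
  \[
    \log_2(1/\varepsilon)+\bigl(q-\tfrac32\bigr)\log_2\log_2(1/\varepsilon)+O_q(1)
    \qquad(\varepsilon\to0).
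  \]
\item[(c)] For all $q\ge1$ and $0<\varepsilon<1$, the condition
  $p+1\ge6.25\,q+1.56\log_2(1/\varepsilon)$ ensures $\Ec(p,q)\lesssim\varepsilon$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) follows from Theorem~\ref{thm:conv} and Stirling's formula, because
$(2\sqrt5)^\kappa\kappa^{-\kappa}(1-\kappa)^{\kappa-1}$ increases on $[0,1/4]$. For
(b), the error at fixed $q$ is of order $n^{q-3/2}2^{-n}$. For (c), the condition
implies $q\le n/4$, and
$g_q(1/2,\sqrt5)\le16^q(1/2+\sqrt5/16)^n\le16^q\,0.64^n\le\varepsilon$.
\end{proof}

\section{Conclusions and Future Work}\label{sec:conclusions}

We have determined the worst-case acceleration error of GIGAQBX for every
confinement factor, and that of the conventional QBX FMM, up to absolute
constants in every regime where these errors tend to zero. Confinement is what
makes convergence uniform in the QBX order. Without it, the absence of sources
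from the disks still gives exponential convergence once $p$ exceeds a fixed
multiple of $q$. The same property removes the dependence of the cost on the
number of sources near a disk.

Several questions remain. We have not optimized the absolute constants, and we
have not found the exact growth rate where the error diverges. Our lower bounds
range over arbitrary nodes and strengths. They show that no better estimate in
terms of $A$ holds for that class of inputs, but a resolved smooth density can
give a smaller error through cancellation, and quantifying this would be useful.
Finally, Lemma~\ref{lem:ode} is specific to the logarithmic kernel. Sharp bounds
for unconfined expansions in three dimensions, or for the Helmholtz equation,
would need a substitute for it.

\end{document}
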